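\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{hanquestion}{Han's question}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}

\title{Minimal log canonical centers of large multiplicity}
\author{Claude}
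\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest multiplicity of a minimal log canonical center on a smooth complex variety of dimension $n$ lies between $B_n$ and $2B_n$, where $B_n=\max_k\binom{n-k}{k}$. It therefore has order $\phi^n/\sqrt n$, where $\phi$ is the golden ratio. We also determine which values of the dimension, the embedding codimension and the local discrepancy occur for such centers, and we show that Han's multiplicity bound is sharp up to a factor of $10$ for every one of them. This answers a question of Han up to an absolute constant. The main construction realizes the cone over every secant variety of a rational normal curve as a minimal log canonical center on affine space.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\mathbb C$, and all boundaries have rational coefficients.

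Sections of adjoint line bundles are usually constructed on a minimal log canonical center and then lifted. Such a center can be singular even when the ambient variety is smooth, and its multiplicity governs the cost of cutting it down. We determine how large this multiplicity can be.

Let $(X,\Delta)$ be log canonical but not klt at a closed point $x$, and assume that the minimal lc center $W$ through $x$ has positive dimension. Put
\begin{equation}\label{eq:invariants}
 d:=\dim W,\qquad c:=\edim\mathcal O_{W,x}-d,\qquad
 b:=\lct_x\bigl((X,\Delta);\m_x\bigr),\qquad a:=\frac{d-b}{2}.
\end{equation}
For smooth $X$, Helmke proved that $\mult_xW\leq\binom{d+c-\lceil b\rceil}{c}$ \cite[Theorem~4.3]{Hel97}. In dimension $n$ this allows multiplicities of order $2^n/\sqrt n$. His estimate underlies the bounds for Fujita's freeness conjecture in \cite{Hel97,Hei02,GL24}. Han recently improved it: for $c>0$,
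\begin{equation}\label{eq:han}
 \mult_xW\leq U(a,c):=\left\lfloor\frac1{s+1-a}\binom{c+s+1}{c+1}\right\rfloor,
 \qquad s:=\left\lfloor\frac{(c+1)a}{c}\right\rfloor
\end{equation}
\cite[Corollary~A.2]{Han26}. From a slightly weaker form of \eqref{eq:han} he deduced that $K_X+mL$ is free for $X$ smooth projective, $L$ ample and $m\geq C_0n$, where $C_0=1.77629\ldots$. Shortly afterwards the freeness conjecture was proved in \cite{OAI26}, by a method that does not estimate multiplicities. It remained unknown whether centers as singular as \eqref{eq:han} permits exist on smooth varieties.

Following Han, we call $(d,c,b)$ \emph{smoothly realizable} if it arises as in \eqref{eq:invariants} with $X$ smooth, and we write $M_{d,c}(b)$ for the largest multiplicity that then occurs.

\begin{hanquestion}[{\cite[Question~A.4]{Han26}}]
Which triples are smoothly realizable, what is $M_{d,c}(b)$, and when does it equal $U(a,c)$?
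\end{hanquestion}

Our first result concerns the maximum in a fixed ambient dimension. Set
\[
 B_n:=\max_{0\leq k\leq n/2}\binom{n-k}{k},\qquad \phi:=\frac{1+\sqrt5}{2}.
\]
By Stirling's formula, $B_n\sim 5^{1/4}\phi^{n+1}/\sqrt{2\pi n}$.

\begin{theorem}\label{thm:golden}
Let $\mu(n)$ be the largest multiplicity of a minimal lc center of a pair on a smooth variety of dimension $n\geq1$. Then $B_n\leq\mu(n)<2B_n$.
\end{theorem}

The upper bound follows quickly from \eqref{eq:han}, and the new part is the lower bound. For comparison, the obvious examples are complete intersections of cones whose degrees add up to less than $n$. Their multiplicity is below $3^{n/3}=(1.44\ldots)^n$.

The next theorem settles the first part of Han's question, and settles the second part up to an absolute constant.

\begin{theorem}\label{thm:question}
Let $d\geq1$ and $c\geq0$ be integers. The triple $(d,c,b)$ is smoothly realizable if and only if $b$ is rational and
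\[
 0<b\leq d-\frac{2c}{c+1}.
\]
If it is smoothly realizable and $c>0$, then
\[
 \tfrac1{10}\,U(a,c)\leq M_{d,c}(b)\leq U(a,c).
\]
Moreover, the following statements hold.
\begin{enumerate}
\item[(1)] If $b>d-2$, then $M_{d,c}(b)=U(a,c)=c+1$.
\item[(2)] If $c=1$, then $M_{d,c}(b)=U(a,c)=\lfloor d-b\rfloor+1$.
\item[(3)] If $a=k+1-1/r$ for positive integers $k,r$, then $M_{d,c}(b)/U(a,c)\to1$ as $c\to\infty$.
\end{enumerate}
\end{theorem}

Han suggests that a better multiplicity estimate might lower $C_0$. No estimate in terms of $(d,c,b)$ alone can do so.

\begin{corollary}\label{cor:C0}
Let $S_n$ be the supremum of
\[
 \sum_{i=0}^{l-1}(b_i-b_{i+1})\,M_{d_i,c_i}(b_i)^{1/d_i}
\]
over all sequences of smoothly realizable triples $(d_i,c_i,b_i)_{0\leq i<l}$ such that $d_i+c_i\leq n$, $n=d_0>\cdots>d_{l-1}$ and $n=b_0\geq\cdots\geq b_{l-1}>b_l:=0$. Then $S_n/n\to C_0$.
\end{corollary}

The scope of the paper is limited in two ways. We do not determine $M_{d,c}(b)$ exactly in general. Also, the results are local: they give no new bound for Fujita's very ampleness conjecture, the main problem left open by \cite{Han26,OAI26}.

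\medskip

The lower bounds come from the following construction. For $N\geq2k-1$, let $V_{k,N}\subseteq\A^{N+1}$ be the locus where the Hankel matrix
\begin{equation}\label{eq:hankel}
 (x_{i+j})_{0\leq i\leq k,\ 0\leq j\leq N-k}
\end{equation}
has rank at most $k$. It is the cone over the variety of secant $(k-1)$-planes to the rational normal curve of degree $N$.

\begin{theorem}\label{thm:secant}
Let $k,c$ be positive integers and let $n:=2k+c$. There is an effective $\Q$-divisor $\Delta$ on $\A^n$, supported on cones and of degree $n-k/c$, such that $(\A^n,\Delta)$ is log canonical and $V_{k,n-1}$ is its minimal lc center through the origin. This center has dimension $2k$, embedding codimension $c$ and multiplicity $\binom{c+k}{k}$, and $b=k/c$.
\end{theorem}

The same varieties show that the version of \eqref{eq:han} for klt pairs \cite[Corollary~1.5]{Han26} is attained. In particular, as far as multiplicity is concerned, minimal lc centers on smooth varieties are as singular as arbitrary klt germs, up to a factor of $2$.

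\begin{corollary}\label{cor:klt}
For all $k,c\geq1$, the germ $(V_{k,2k+c-1},0)$ is klt and its multiplicity equals $U(a,c)$, where $b$ is computed with zero boundary. The largest multiplicity of a klt germ of embedding dimension $n\geq1$ lies in $[B_n,2B_n)$.
\end{corollary}

The varieties $V_{k,N}$ are classical, see \cite{Eis88,Con98}. Conca, Mostafazadehfard, Singh and Varbaro computed their class groups, proved that they have rational singularities, and found the $F$-pure threshold $2k/(c+1)$ of the maximal ideal in positive characteristic \cite{CMSV18}. Ein, Niu and Park proved that their projectivizations are log terminal Fano varieties \cite{ENP20}. These results concern $V_{k,N}$ itself, whereas we need a boundary on the ambient space. The natural candidate is the product of two Hankel determinants used in \cite{CMSV18} to prove $F$-purity. It has degree $n$, so the origin is a non-klt center and $V_{k,N}$ cannot be minimal.

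\medskip

Here is the idea of the proof of Theorem~\ref{thm:secant}. Consecutive secant cones differ in dimension by two, and we insert $D_{k,N}:=V_{k-1,N-1}\times\A^1$ between them. This gives a flag
\[
 \A^{N+1}\supset\cdots\supset V_{k,N}\supset D_{k,N}\supset V_{k-1,N}\supset D_{k-1,N}\supset\cdots
\]
in which each member is a normal $\Q$-Cartier divisor in the preceding one. We descend along the flag. At each step we raise the coefficient of the next member to one, and lift the divisor that was added to $\A^{N+1}$. The danger is that the differents accumulate until the induced pair is no longer klt. This does not happen, because each different is supported on the next member of the flag, and a Hilbert series computation shows that its coefficient is less than one. Only inversion of adjunction for divisors is needed.

\section{Preliminaries and adjunction}

Our conventions for pairs, lc centers and differents are those of \cite{KM98,Kol13}. If a pair is log canonical but not klt at $x$, then it has a unique minimal lc center through $x$ \cite[Theorem~9.1]{Fuj11}.

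\subsection{Two known results}

We use Han's estimate in the following form.

\begin{theorem}[{\cite[Theorems~1.4 and~1.6, Corollary~1.5, Appendix~A]{Han26}}]\label{thm:han}
Let $W$ be a positive-dimensional minimal lc center through $x$ of a pair $(X,\Delta)$ that is log canonical near $x$, or let $W=X$ with $(X,\Delta)$ klt near $x$. Define $d,c,b,a$ by \eqref{eq:invariants}. Then $0<b\leq d$. If $c>0$, then $a\geq c/(c+1)$, and $\mult_xW$ is at most $U(a,c)$ and at most $(a+c)^{a+c}/(a^ac^c)$.
\end{theorem}

The integer $s$ in \eqref{eq:han} may be replaced by any other admissible one.

\begin{lemma}\label{lem:any-s}
Let $c\geq1$ and $a>0$. For every integer $t>a-1$,
\[
 U(a,c)\leq g(t):=\frac1{t+1-a}\binom{c+t+1}{t}.
\]
\end{lemma}

\begin{proof}
For $t>a$, the inequality $g(t)\leq g(t-1)$ reads $(c+t+1)(t-a)\leq t(t+1-a)$, that is, $ct\leq(c+1)a$. Hence $g$ takes its minimum at $t=\lfloor(c+1)a/c\rfloor$.
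\end{proof}

The second result is inversion of adjunction.

\begin{theorem}[{\cite{Kaw07}, \cite[Theorem~4.9]{Kol13}}]\label{thm:inversion}
Let $(V,S+G)$ be a pair, where $S$ is a normal prime divisor that is not a component of $G\geq0$. Then $(V,S+G)$ is log canonical \textup{(}respectively, plt\textup{)} near $S$ if and only if $(S,\Diff_S(G))$ is log canonical \textup{(}respectively, klt\textup{)}.
\end{theorem}

If $G$ is $\Q$-Cartier, then $\Diff_S(G)=\Diff_S(0)+G|_S$. The divisor $\Diff_S(0)$ is effective and vanishes on the smooth locus of $V$.

\subsection{Cones}

A \emph{cone} is a closed subvariety $V\subseteq\A^n$ that is invariant under scaling. Its multiplicity at the origin is the degree $e(V)$ of $\PP V\subseteq\PP^{n-1}$, and its embedding dimension there is the dimension of its linear span. A divisor on $V$ is \emph{homogeneous} if its components are cones.

We call a cone \emph{good} if it is normal, has dimension at least two, and has finite class group. On a good cone every homogeneous prime divisor has a positive multiple that is the divisor of a homogeneous form. Since $\Cl(V)$ is the quotient of $\Cl(\PP V)$ by the hyperplane class $H$, for every homogeneous $\Q$-divisor $B$ there is a rational number $\beta(V,B)$ such that
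\[
 K_{\PP V}+\PP B\sim_{\Q}-\beta(V,B)H.
\]
We put $\beta(V):=\beta(V,0)$. For example, $\beta(\A^n,\Delta)=n-\deg\Delta$.

\begin{lemma}\label{lem:cones}
Let $V$ be a good cone of dimension $d$, let $B\geq0$ be homogeneous, and let $S$ be a homogeneous prime divisor on $V$.
\begin{enumerate}
\item[(1)] $\beta(V,B+tS)=\beta(V,B)-t\,e(S)/e(V)$.
\item[(2)] If $S$ is good, then $\beta(S,\Diff_S(0))=\beta(V,S)$.
\item[(3)] If $V$ has Hilbert series $h(t)/(1-t)^d$, then $\beta(V)=d-2h'(1)/h(1)$.
\item[(4)] Assume that $\beta(V,B)>0$. Then $(V,B)$ is log canonical if and only if $(\PP V,\PP B)$ is. In that case its lc centers are the cones over those of $(\PP V,\PP B)$, and $\lct_0((V,B);\m_0)=\beta(V,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking degrees gives (1). The punctured cone is a $\mathbb G_m$-bundle over $\PP V$, so the different on $S$ is the cone over the different on $\PP S$. Adjunction on $\PP V$ then gives (2).

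Since $\PP V$ is normal, Riemann--Roch shows that the coefficient of $m^{d-2}/(d-2)!$ in its Hilbert polynomial is $-K_{\PP V}\cdot H^{d-2}/2$. Computed from the Hilbert series, the same coefficient is $dh(1)/2-h'(1)$. This proves (3).

Let $\pi\colon Y\to V$ be the blow-up of the origin. Then $Y$ is the total space of $\mathcal O_{\PP V}(-1)$, its zero section $E$ satisfies $\m_0\mathcal O_Y=\mathcal O_Y(-E)$, and
\[
 \pi^*(K_V+B)=K_Y+B_Y+\bigl(1-\beta(V,B)\bigr)E,
\]
where $B_Y$ is the pullback of $\PP B$. Locally over $\PP V$, the pair $(Y,B_Y+tE)$ is the product of $(\PP V,\PP B)$ and $(\A^1,t\cdot\{0\})$. This proves (4).
\end{proof}

\subsection{Induced pairs}

The following definition records the only consequence of subadjunction that we need.

\begin{definition}\label{def:induce}
Let $W\subseteq\A^n$ be a good cone, and let $\Delta$ and $B$ be effective homogeneous $\Q$-divisors on $\A^n$ and $W$, respectively. We say that $\Delta$ \emph{induces} $(W,B)$ if $n-\deg\Delta=\beta(W,B)$ and
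\[
 (\A^n,\Delta+G)\text{ is lc near }w
 \iff
 (W,B+G|_W)\text{ is lc near }w
\]
for every closed point $w\in W$ and every effective $\Q$-divisor $G$ on $\A^n$ whose support does not contain $W$.
\end{definition}

For instance, the zero divisor induces $(\A^n,0)$.

\begin{lemma}\label{lem:step}
Suppose that $\Delta$ induces $(W,\alpha S)$, where $0\leq\alpha\leq1$ and $S\subset W$ is a good cone of codimension one. Then some $\Delta'\geq\Delta$ induces $(S,\Diff_S(0))$. If $(S,\Diff_S(0))$ is klt, then $(\A^n,\Delta')$ is log canonical and $S$ is its minimal lc center through the origin.
\end{lemma}

\begin{proof}
Choose $r>0$ and a homogeneous polynomial $F$ with $\dv(F|_W)=rS$, and set
\[
 \Delta':=\Delta+\frac{1-\alpha}{r}\dv(F).
\]
We have $\deg F=r\,e(S)/e(W)$. By Lemma~\ref{lem:cones}(1) and (2),
\[
 n-\deg\Delta'=\beta(W,S)=\beta(S,\Diff_S(0)).
\]
If the support of $G\geq0$ does not contain $W$, then the hypothesis on $\Delta$ gives
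\begin{equation}\label{eq:step}
 (\A^n,\Delta'+G)\text{ is lc near }w
 \iff
 (W,S+G|_W)\text{ is lc near }w
\end{equation}
for $w\in W$. If the support does not contain $S$ either, and $w\in S$, then by Theorem~\ref{thm:inversion} the right-hand side holds if and only if $(S,\Diff_S(0)+G|_S)$ is lc near $w$. Thus $\Delta'$ induces $(S,\Diff_S(0))$.

Assume that this pair is klt. Then $(\A^n,\Delta')$ is lc near the origin, hence everywhere by homogeneity.

We show that $S$ is an lc center. There are finitely many lc centers, so we may choose a hypersurface $G\supseteq S$ that contains neither $W$ nor any lc center not contained in $S$. We may also choose $w\in S$ such that every lc center through $w$ contains $S$. By \eqref{eq:step}, the pair $(\A^n,\Delta'+\varepsilon G)$ is not lc near $w$ for any $\varepsilon>0$. Hence $G$ contains an lc center through $w$. By our choices this center is $S$.

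Finally, suppose that $Z\subsetneq S$ is an lc center. Take a hypersurface $G$ containing $Z$ but not $S$. For small $\varepsilon>0$ the pair $(S,\Diff_S(0)+\varepsilon G|_S)$ is klt. Hence $(\A^n,\Delta'+\varepsilon G)$ is lc near $Z$, which is impossible.
\end{proof}

\section{Secant varieties as minimal lc centers}

\subsection{Hankel cones}

Let $k\geq0$ and $N\geq\max\{0,2k-1\}$. A point $x\in\A^{N+1}$ lies in $V_{k,N}$ if and only if there is a nonzero vector $q=(q_0,\ldots,q_k)$ with
\begin{equation}\label{eq:recurrence}
 \sum_{i=0}^kq_ix_{i+j}=0\qquad(0\leq j\leq N-k).
\end{equation}
Thus $V_{0,N}=\{0\}$ and $V_{k,2k-1}=\A^{2k}$. Let $P_m$ denote the space of binary forms of degree $m$. If we view $x$ as a linear functional on $P_N$ and $q$ as an element of $P_k$, then \eqref{eq:recurrence} says that $x$ vanishes on $qP_{N-k}$. In particular, $\mathrm{GL}_2$ acts on $V_{k,N}$.

For $k\geq1$, set $D_{k,N}:=V_{k-1,N-1}\times\A^1$, where the last factor has coordinate $x_N$. This is the locus where \eqref{eq:recurrence} has a nonzero solution with $q_k=0$. Hence
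\[
 V_{k-1,N}\subseteq D_{k,N}\subseteq V_{k,N}.
\]

The next proposition is known (cf. \cite{Eis88,Con98,CMSV18}). We include a proof for completeness.

\begin{proposition}\label{prop:hankel}
Let $k\geq1$ and $c:=N+1-2k\geq0$. Then $V_{k,N}$ is a good cone of dimension $2k$ that spans $\A^{N+1}$ and is smooth outside $V_{k-1,N}$. Moreover,
\[
 e(V_{k,N})=\binom{c+k}{k},\qquad \beta(V_{k,N})=\frac{2k}{c+1}.
\]
\end{proposition}

\begin{proof}
The case $c=0$ is trivial, so let $c\geq1$. Write $V:=V_{k,N}$ and $D:=D_{k,N}$. For $q\neq0$, the equations \eqref{eq:recurrence} in $x$ are independent. Hence $V$ is the image of a vector bundle over $\PP^k$, and it is irreducible.

Let $f:=\det(x_{i+j})_{0\leq i,j<k}$. We claim that $V\cap\{f=0\}=D$ as sets. Clearly $f$ vanishes on $D$. Conversely, suppose that $f(x)=0$ and that $x$ satisfies \eqref{eq:recurrence} with $q_k\neq0$. Choose $(p_0,\ldots,p_{k-1})\neq0$ such that $y_j:=\sum_ip_ix_{i+j}$ vanishes for $j<k$. The sequence $y_0,\ldots,y_{N-k}$ satisfies the recurrence given by $q$, so it vanishes identically. Thus $x\in D$.

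Where $f\neq0$, we may take $q_k=1$. The first $k$ equations in \eqref{eq:recurrence} then express $q$ as a regular function of $x_0,\ldots,x_{2k-1}$, and the remaining ones determine $x_{2k},\ldots,x_N$. Therefore $V\setminus D$ is isomorphic to an open subset of $\A^{2k}$. In particular, $\dim V=2k$.

Suppose that \eqref{eq:recurrence} has two independent solutions $q,q'$, and let $p$ be their greatest common divisor, of degree $m\leq k-1$. The coprime forms $q/p$ and $q'/p$ generate all forms of degree at least $2(k-m)-1$, and in particular all forms of degree $N-m$. So $x$ vanishes on $pP_{N-m}$, and $x\in V_{k-1,N}$. Hence for $x\in V\setminus V_{k-1,N}$ the solution $q$ is unique up to scaling. After acting by $\mathrm{GL}_2$ we have $q_k\neq0$, so $x\notin D$. This proves that $V$ is smooth outside $V_{k-1,N}$, which has codimension two in $V$.

The matrix \eqref{eq:hankel} has size $(k+1)\times(k+c)$, and the ideal $I$ of its maximal minors has the expected height $c$. By the Eagon--Northcott resolution \cite{EN62}, $I$ is a Cohen--Macaulay ideal minimally generated by $\binom{k+c}{k+1}$ forms of degree $k+1$. For $k\leq j\leq N-k$, the minor on the columns $0,\ldots,k-1,j$ equals $fx_{j+k}$ plus a polynomial in earlier variables. These $c$ minors have independent differentials where $f\neq0$. Thus $I$ is generically reduced, hence is the ideal of $V$. It follows that $V$ is normal and spans $\A^{N+1}$. The class group of $V$ is generated by the prime divisor $D$, and $\dv(f)$ is a positive multiple of $D$. So $V$ is good.

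Modulo $2k$ general linear forms, the minors remain minimal generators of an ideal in $c$ variables. By counting, they span all forms of degree $k+1$. The numerator of the Hilbert series of $V$ is therefore $h(t)=\sum_{i=0}^k\binom{c+i-1}{i}t^i$, and
\[
 h(1)=\binom{c+k}{k},\qquad h'(1)=c\binom{c+k}{k-1}=\frac{kc}{c+1}\,h(1).
\]
Lemma~\ref{lem:cones}(3) gives the value of $\beta(V)$.
\end{proof}

\subsection{The differents along the flag}

\begin{proposition}\label{prop:different}
Let $k\geq2$ and $c:=N+1-2k\geq0$. Write
\[
 V:=V_{k,N}\ \supset\ D:=D_{k,N}\ \supset\ V':=V_{k-1,N}\ \supset\ D':=D_{k-1,N}.
\]
Then $V$, $D$ and $V'$ are good cones, and the differents are given by
\[
 (K_V+D)|_D=K_D+\frac{c}{c+1}V',\qquad
 (K_D+V')|_{V'}=K_{V'}+\frac{c+1}{c+2}D'.
\]
\end{proposition}

\begin{proof}
The cones $V_{k-1,N-1}$ and $V_{k-1,N}$ have codimensions $c+1$ and $c+2$ in their ambient spaces. Taking the product with $\A^1$ changes neither the class group nor the numerator of the Hilbert series. By Proposition~\ref{prop:hankel} and Lemma~\ref{lem:cones}(3), the three cones are good and
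\[
 \beta(V)=\frac{2k}{c+1},\qquad
 \beta(D)=\frac{2k+c}{c+2},\qquad
 \beta(V')=\frac{2(k-1)}{c+3}.
\]
The degrees of $V,D,V',D'$ are $\binom{c+k}{k}$, $\binom{c+k}{k-1}$, $\binom{c+k+1}{k-1}$, $\binom{c+k+1}{k-2}$, respectively. Hence
\[
 \frac{e(D)}{e(V)}=\frac{k}{c+1},\qquad
 \frac{e(V')}{e(D)}=\frac{c+k+1}{c+2},\qquad
 \frac{e(D')}{e(V')}=\frac{k-1}{c+3}.
\]

The cone $V$ is smooth outside $V'$, and $D$ is smooth outside $V_{k-2,N-1}\times\A^1=D'$. So the two differents have the form $\alpha V'$ and $\alpha'D'$. By Lemma~\ref{lem:cones}(1) and (2),
\begin{align*}
 \frac{2k+c}{c+2}-\alpha\,\frac{c+k+1}{c+2}&=\beta(V,D)=\frac{k}{c+1},\\
 (2-\alpha')\,\frac{k-1}{c+3}&=\beta(D,V')=\frac{k-1}{c+2}.
\end{align*}
Solving gives $\alpha=c/(c+1)$ and $\alpha'=(c+1)/(c+2)$.
\end{proof}

\begin{lemma}\label{lem:plt}
The pair $(V_{k,N},D_{k,N})$ is plt for all $k\geq1$ and $N\geq2k-1$.
\end{lemma}

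\begin{proof}
We use induction on $k$. For $k=1$, the pair is the quotient of $\A^2$ and a coordinate axis by the scalar action of the $N$-th roots of unity. The quotient map is \'etale in codimension one, so the pair is plt.

Let $k\geq2$, and use the notation of Proposition~\ref{prop:different}. By induction, $(V',\frac{c+1}{c+2}D')$ is klt. By Theorem~\ref{thm:inversion}, $(D,V')$ is plt near the origin, hence everywhere by homogeneity. So $(D,\frac c{c+1}V')$ is klt, and the same argument shows that $(V,D)$ is plt.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:secant}]
Fix $n$ and put $N:=n-1$. We show by induction on $c=n-2k\geq1$ that repeated application of Lemma~\ref{lem:step} produces a divisor $\Delta$ inducing
\begin{equation}\label{eq:target}
 \Bigl(V_{k,N},\ \frac{c-1}{c}D_{k,N}\Bigr).
\end{equation}
If $c=1$, we apply the lemma to the hypersurface $V_{k,N}\subset\A^n$, whose different is zero.

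Let $c\geq2$. Some divisor induces $(V_{k+1,N},\alpha D_{k+1,N})$ with $0\leq\alpha<1$. For $c\geq3$ this is the induction hypothesis, and for $c=2$ it holds because $V_{k+1,N}=\A^n$. We apply Lemma~\ref{lem:step} twice, using Proposition~\ref{prop:different} with $(k+1,c-2)$ in place of $(k,c)$. The first application gives $(D_{k+1,N},\frac{c-2}{c-1}V_{k,N})$, and the second gives \eqref{eq:target}.

The pair \eqref{eq:target} is klt by Lemma~\ref{lem:plt}. By the last part of Lemma~\ref{lem:step}, $(\A^n,\Delta)$ is lc and $V_{k,N}$ is its minimal lc center through the origin. Finally,
\[
 n-\deg\Delta=\frac{2k}{c+1}-\frac{c-1}{c}\cdot\frac{k}{c+1}=\frac kc.
\]
The remaining assertions follow from Lemma~\ref{lem:cones}(4) and Proposition~\ref{prop:hankel}.
\end{proof}

\begin{remark}
For the cone over the twisted cubic, the construction gives
\[
 \Delta=\dv(x_0x_2-x_1^2)+\tfrac12\dv(x_0x_3^2-2x_1x_2x_3+x_2^3),
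\]
which has degree $4-\frac12$.
\end{remark}

\section{Realizable triples and maximal multiplicities}

\subsection{Further examples}

A \emph{model} is a log canonical pair $(\A^n,\Delta)$ that is not klt, with $\Delta$ homogeneous of degree less than $n$. By Lemma~\ref{lem:cones}(4), its minimal lc center $W$ through the origin is a positive-dimensional cone, and $b=n-\deg\Delta$. The \emph{type} of the model is the triple $(a,c,e(W))$. Theorem~\ref{thm:secant} provides models of type
\begin{equation}\label{eq:secant-type}
 \Bigl(k-\frac{k}{2c},\ c,\ \binom{c+k}{k}\Bigr)\qquad(k,c\geq1).
\end{equation}
For $k=1$, the classical computation of the threshold of the discriminant gives the smallest value of $a$ that Theorem~\ref{thm:han} allows.

\begin{lemma}\label{lem:discriminant}
For every $r\geq2$ there is a model of type $(1-1/r,\ r-1,\ r)$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\PP^r$ be the discriminant of binary forms of degree $r$, and put $t:=\frac12+\frac1r$. Let $\pi\colon(\PP^1)^r\to\PP^r$ be the quotient by the symmetric group, and let $\Gamma$ be the sum of the diagonals. The ramification divisor of $\pi$ is $\Gamma$, and $\pi^*\Sigma=2\Gamma$. Hence
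\[
 \pi^*(K_{\PP^r}+t\Sigma)=K_{(\PP^1)^r}+\tfrac2r\Gamma.
\]
Locally $\Gamma$ is a hyperplane arrangement, so blowing up its strata in order of increasing dimension gives a log resolution. The divisor associated with the stratum where the points coincide in groups of sizes $r_1,\ldots,r_m$ has log discrepancy
\[
 \sum_i\Bigl(r_i-1-\frac2r\binom{r_i}{2}\Bigr)=\sum_i(r_i-1)\Bigl(1-\frac{r_i}{r}\Bigr).
\]
This is zero for the small diagonal and positive for every other proper stratum. By \cite[Proposition~5.20]{KM98}, the pair $(\PP^r,t\Sigma)$ is lc, and its non-klt locus is the rational normal curve. The group $\mathrm{GL}_2$ acts transitively on this curve, so it is the only lc center.

Since $\deg(t\Sigma)=t(2r-2)=r+1-2/r$, the cone over this pair is a model with $d=2$, $b=2/r$, $c=r-1$ and multiplicity $r$.
\end{proof}

\begin{lemma}\label{lem:operations}
\leavevmode
\begin{enumerate}
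\item[(1)] The product of models of types $(a_1,c_1,e_1)$ and $(a_2,c_2,e_2)$ is a model of type $(a_1+a_2,\ c_1+c_2,\ e_1e_2)$.
\item[(2)] Suppose that there is a model of type $(a_0,c,e)$ with $c\geq1$. Let $d$ be an integer and $b$ a positive rational number with $d-b\geq2a_0$. Then $(d,c,b)$ is smoothly realizable and $M_{d,c}(b)\geq e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The product of two log resolutions shows that the product pair is lc, and that its minimal lc center is the product of the two minimal centers. The numbers $d$, $c$ and $b=n-\deg\Delta$ add, and the Hilbert series multiply.

(2) We use three operations on models, none of which changes $c$ or $e$.

First, the product with $(\A^1,0)$ raises both $d$ and $b$ by one.

Second, suppose that $b>1$, and add a general hyperplane $H$ through the origin with coefficient one. By Bertini's theorem on a log resolution, the projectivized pair remains lc, and its new lc centers are $\PP H$ and the components of the intersections of $\PP H$ with the old ones. By Theorem~\ref{thm:han} we have $d\geq b+1>2$. So $\PP W\cap\PP H$ is irreducible of degree $e$, and it spans a hyperplane in the span of $\PP W$. By Lemma~\ref{lem:cones}(4) we obtain a model in which $d$ and $b$ have both dropped by one.

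Third, adding general hyperplanes through the origin with small coefficients lowers $b$ to any smaller positive rational number, and leaves the lc centers unchanged.

The first two operations give a model with the prescribed $d$ and with local discrepancy $d-2a_0$. Here the second operation is always applicable when needed, because $d-2a_0>0$. The third operation then gives the prescribed $b$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:question}]
The threshold $b$ is rational. The inequalities on $b$ and the bound $M_{d,c}(b)\leq U(a,c)$ hold by Theorem~\ref{thm:han}. Conversely, for $c=0$ we take a hyperplane in $\A^{d+1}$ and add general hyperplanes with small coefficients. For $c\geq1$, Lemma~\ref{lem:discriminant} with $r=c+1$ and Lemma~\ref{lem:operations}(2) show that every triple in the stated range is smoothly realizable, with $M_{d,c}(b)\geq c+1$.

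From now on let $c\geq1$, and write $M:=M_{d,c}(b)$ and $U:=U(a,c)$.

If $a<1$, then Lemma~\ref{lem:any-s} with $t=1$ gives $U\leq(c+2)/(2-a)<c+2$. This proves (1).

If $c=1$, put $k:=\lfloor2a\rfloor\geq1$. Then $M\geq k+1$ by \eqref{eq:secant-type} and Lemma~\ref{lem:operations}(2). Since $k+1-a>(k+1)/2$, Lemma~\ref{lem:any-s} with $t=k$ gives $U<k+2$. This proves (2).

Next, let $k\geq1$ and $1\leq r\leq c$. Take the model \eqref{eq:secant-type} of embedding codimension $c-r+1$, and if $r\geq2$ multiply it by the model of Lemma~\ref{lem:discriminant}. By Lemma~\ref{lem:operations},
\begin{equation}\label{eq:product}
 M\geq r\binom{c-r+1+k}{k}\qquad\text{whenever } a\geq k+1-\frac1r.
\end{equation}
If $a=k+1-1/r$, then $U\leq r\binom{c+k+1}{k}$ by Lemma~\ref{lem:any-s}. This proves (3).

It remains to prove that $U\leq10M$. By (1) we may assume that $a\geq1$. Let $k\geq1$ be the largest integer with $k-\frac k{2c}\leq a$, and set
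\[
 B:=\binom{c+k}{k},\qquad \varepsilon:=k+1-a.
\]
Then $M\geq B$ by \eqref{eq:secant-type}, and $\varepsilon>\frac{k+1}{2c}$ by the maximality of $k$.

Suppose first that $c\leq4(k+1)$. Lemma~\ref{lem:any-s} with $t=k+1$ gives
\[
 U\leq\frac{1+\frac{k+1}{c+1}}{1+\varepsilon}\binom{c+k+1}{k+1}
 \leq2\Bigl(1+\frac c{k+1}\Bigr)B\leq10M.
\]

Suppose now that $c>4(k+1)$. Lemma~\ref{lem:any-s} with $t=k$ gives
\[
 U\leq\Bigl(1+\frac k{c+1}\Bigr)\frac B\varepsilon\leq\frac{5B}{4\varepsilon},
\]
so it suffices to prove that $M\geq B/(8\varepsilon)$. This is clear if $\varepsilon\geq1/4$. Otherwise, put $r:=\lceil1/(4\varepsilon)\rceil$. Then $r\leq1/\varepsilon$ and $r-1<\frac1{4\varepsilon}<\frac{c}{2(k+1)}$. Hence \eqref{eq:product} applies, and
\[
 M\geq rB\prod_{i=1}^k\Bigl(1-\frac{r-1}{c+i}\Bigr)
 \geq rB\Bigl(1-\frac{k(r-1)}{c}\Bigr)
 \geq\frac{rB}2\geq\frac B{8\varepsilon}.\qedhere
\]
\end{proof}

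\begin{proof}[Proof of Theorem~\ref{thm:golden}]
For $0<k<n/2$, Theorem~\ref{thm:secant} gives a minimal lc center on $\A^n$ of multiplicity $\binom{n-k}{k}$. For $k=0$ and $k=n/2$ this binomial coefficient is $1$. Hence $\mu(n)\geq B_n$.

For the upper bound we may assume that $W$ is singular at $x$, so that $d,c\geq1$. We have $d+c\leq n$ and $a<d/2$. Put $k:=\lfloor d/2\rfloor$, and apply Theorem~\ref{thm:han} and Lemma~\ref{lem:any-s} with $t=k$. If $d=2k+1$, we obtain
\[
 \mult_xW<2\binom{c+k+1}{k}\leq2\binom{n-k}{k}\leq2B_n.
\]
If $d=2k$, we obtain
\[
 \mult_xW<\binom{n-k+1}{k}=\binom{n-k}{k}+\binom{n-k}{k-1}\leq2B_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:klt}]
The cone $V_{k,2k+c-1}$ is klt by Lemma~\ref{lem:plt}. By Lemma~\ref{lem:cones}(4) and Proposition~\ref{prop:hankel}, it has $b=2k/(c+1)$. Thus $a=kc/(c+1)$ and $s=k$, and
\[
 U(a,c)=\frac{c+1}{c+k+1}\binom{c+k+1}{c+1}=\binom{c+k}{k}.
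\]
These cones have embedding dimension $2k+c$, so together with $\A^n$ they give the lower bound $B_n$. The proof of the upper bound in Theorem~\ref{thm:golden} uses only Theorem~\ref{thm:han} and the inequality $d+c\leq n$, so it applies to klt germs as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C0}]
By \cite[Proposition~5.1]{Han26}, each sum in the statement is less than $C_0n$ even if $M_{d_i,c_i}(b_i)$ is replaced by its upper bound $(a_i+c_i)^{a_i+c_i}/(a_i^{a_i}c_i^{c_i})$, where $a_i:=(d_i-b_i)/2$. Thus $S_n\leq C_0n$.

For the reverse inequality, recall from the proof of that proposition that $\psi(z):=2\log(1-z)/\log z$ increases from $0$ to $1$ on $(0,\phi^{-2})$, and that
\[
 C_0=\int_0^{\phi^{-2}}\frac{1-z}{\sqrt z}\,d\psi(z).
\]
Fix $z$ in this interval, write $\psi=\psi(z)$, and set
\[
 \alpha:=\frac{z(1-\psi)}{1+z},\qquad
 \gamma:=\frac{(1-z)(1-\psi)}{1+z},\qquad
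 \delta:=1-\gamma=\psi+2\alpha.
\]
Then $\delta$ is strictly increasing in $z$, and
\[
 \frac{\alpha}{\alpha+\gamma}=z,\qquad 1-z=z^{\psi/2},\qquad
 \alpha+\frac{\gamma\psi}{2}=\frac{\delta(1-\psi)}2.
\]
Put $d:=\lfloor\delta n\rfloor$, $c:=n-d$ and $b:=\lfloor\psi n\rfloor$. For large $n$ this triple is smoothly realizable, and $M_{d,c}(b)\geq\binom{c+\lfloor a\rfloor}{c}$ by \eqref{eq:secant-type}. Since $a/n\to\alpha$ and $c/n\to\gamma$, Stirling's formula gives
\[
 \liminf_{n\to\infty}M_{d,c}(b)^{1/d}
 \geq\bigl(z^{-\alpha}(1-z)^{-\gamma}\bigr)^{1/\delta}
 =z^{-(1-\psi)/2}=\frac{1-z}{\sqrt z}.
\]
Now fix $\phi^{-2}>z_1>\cdots>z_{l-1}>z_l=0$, with $\psi(0):=0$. Take $(n,0,n)$ followed by the triples attached to $z_1,\ldots,z_{l-1}$. This gives
\[
 \liminf_{n\to\infty}\frac{S_n}{n}\geq
 \sum_{i=1}^{l-1}\bigl(\psi(z_i)-\psi(z_{i+1})\bigr)\frac{1-z_i}{\sqrt{z_i}}.
\]
The supremum of these lower Riemann--Stieltjes sums is $C_0$.
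\end{proof}

For $c\geq2$ there is a gap between the value $b=k/c$ in Theorem~\ref{thm:secant} and the largest value $2k/(c+1)$ that Han's bound allows for the same center. Lemma~\ref{lem:discriminant} closes it when $k=1$.

\begin{question}
Let $k,c\geq2$. Is $V_{k,2k+c-1}$ the minimal lc center of a pair on a smooth variety with $b=2k/(c+1)$?
\end{question}

A positive answer would give $M_{2k,c}(b)=U(a,c)$ for this value of $b$.

\begin{thebibliography}{CMSV18}

\bibitem[Con98]{Con98}
A.~Conca, \emph{Straightening law and powers of determinantal ideals of Hankel matrices}, Adv. Math. \textbf{138} (1998), 263--292.

\bibitem[CMSV18]{CMSV18}
A.~Conca, M.~Mostafazadehfard, A.~K. Singh, and M.~Varbaro, \emph{Hankel determinantal rings have rational singularities}, Adv. Math. \textbf{335} (2018), 111--129.

\bibitem[EN62]{EN62}
J.~A. Eagon and D.~G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.

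\bibitem[ENP20]{ENP20}
L.~Ein, W.~Niu, and J.~Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. \textbf{222} (2020), 615--665.

\bibitem[Eis88]{Eis88}
D.~Eisenbud, \emph{Linear sections of determinantal varieties}, Amer. J. Math. \textbf{110} (1988), 541--575.

\bibitem[Fuj11]{Fuj11}
O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[GL24]{GL24}
L.~Ghidelli and J.~Lacini, \emph{Logarithmic bounds on Fujita's conjecture}, Proc. Lond. Math. Soc. (3) \textbf{128} (2024).

\bibitem[Han26]{Han26}
J.~Han, \emph{A linear bound for Fujita's freeness conjecture}, arXiv:2609.01574 (2026).

\bibitem[Hei02]{Hei02}
G.~Heier, \emph{Effective freeness of adjoint line bundles}, Doc. Math. \textbf{7} (2002), 31--42.

\bibitem[Hel97]{Hel97}
S.~Helmke, \emph{On Fujita's conjecture}, Duke Math. J. \textbf{88} (1997), 201--216.

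\bibitem[Kaw07]{Kaw07}
M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math., vol. 200, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol. 134, Cambridge Univ. Press, 1998.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Fujita's freeness conjecture}, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
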